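\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\snr}{{\sf SNR}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eqdef}{\stackrel{\Delta}{=}}
\newcommand{\sv}{{\boldsymbol s}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\Fm}{{\boldsymbol F}}
\newcommand{\Hm}{{\boldsymbol H}}
\newcommand{\Mm}{{\boldsymbol M}}
\newcommand{\Sm}{{\boldsymbol S}}
\newcommand{\Xm}{{\boldsymbol X}}
\newcommand{\Ym}{{\boldsymbol Y}}
\newcommand{\Zm}{{\boldsymbol Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dc}{{\cal D}}
\newcommand{\Fc}{{\cal F}}
\newcommand{\Gc}{{\cal G}}
\newcommand{\Nc}{{\cal N}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\Xc}{{\cal X}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{An Elementary Proof of the Optimal Diversity of Rotated Coded
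Modulation in Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guill\'en i F\`abregas and Caire on the optimal diversity reliability exponent of coded modulation with $N$-dimensional rotations in Nakagami-$m$ block fading. Both directions follow from the formula for the success probability of maximum-likelihood decoding. The converse uses one fading event and one Gaussian integral, and it is uniform in the code length. Achievability is the classical pairwise bound, applied to a Reed--Solomon code of fixed length. Mutual information, outage probability, random coding and large deviations are not needed. The proof determines the best error probability up to a constant factor, and it also covers the rates at which the exponent jumps, which the original statement excludes.
\end{abstract}

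\begin{IEEEkeywords}
Block-fading channels, diversity, Reed--Solomon codes, rotated constellations, Singleton bound.
\end{IEEEkeywords}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rotating a signal constellation spreads each symbol over several fading coefficients, and so provides diversity without redundancy \cite{giraud,boutros_viterbo}. Coding provides diversity at the price of rate. In block-fading channels this price is set by the Singleton bound, as shown through pairwise error probabilities in \cite{malkamaki,knopp}. A version of the bound for linearly precoded systems is given in \cite{gresset}. Guill\'en i F\`abregas and Caire \cite[Theorem 1]{source} proved that, when a code is followed by rotations of dimension $N$, the optimal exponent of the error probability with respect to the signal-to-noise ratio (SNR) in Nakagami-$m$ fading is $m$ times this modified Singleton bound.

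Their proof extends the analysis of unrotated constellations in \cite{bcc,nguyen}. The converse passes from error probability to outage probability, bounds the mutual information, and applies Varadhan's lemma. Achievability uses random codes of length about $\lambda\log\snr$, two further large-deviations optimizations, and the limit $\lambda\to\infty$. For $N=1$, the converse of \cite{nguyen} avoids Varadhan's lemma. It still goes through the outage probability, which it estimates by conditioning on the number of faded blocks and finding the limiting law of their contribution. There is also a short classical converse, which considers only two codewords at minimum block distance. That argument loses a factor of the order of the codebook size, so it does not give the right exponent for codes that grow with the SNR as those of \cite{source} do.

In this correspondence, we prove the theorem by bounding the decoding probabilities directly. For the converse, we put just enough blocks in a deep fade, dominate all the likelihoods on those blocks by a single function of integral close to one per symbol, and count the possible inputs on the other blocks. This treats all code lengths at once. A code of fixed length meets the resulting bound, so no joint limit in length and SNR is ever taken.

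The ingredients are known. The achievability part is the maximum-distance separable (MDS) code argument of \cite{malkamaki,knopp}, with blocks grouped as in \cite{gresset,source}; see also \cite{shang}. Treating weak blocks by their power and the others by their alphabet size is an idea used for mutual information in \cite{source,nguyen}. Integrating the largest likelihood is the extreme case of Arimoto's converse \cite{arimoto}, and our dominating function has the shape of McKellips' test density \cite{mckellips,thangaraj}. Our contribution is the converse obtained by combining the last three, and the short proof of the full theorem to which it leads.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{System Model}

We use the model of \cite{source}. A codeword $\Xm\in\CC^{B\times L}$, with one row for each of $B$ fading blocks, is received as
\begin{equation}
\Ym=\sqrt{\snr}\,\Hm\Xm+\Zm,\qquad \Hm=\diag(h_1,\dotsc,h_B),
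\end{equation}
where $\Zm$ has i.i.d. $\Nc_\CC(0,1)$ entries, $\Xm$, $\Hm$ and $\Zm$ are independent, and only the receiver knows $\Hm$. The fading is i.i.d. Nakagami-$m$ with $m>0$. That is, the gains $\gamma_b\eqdef|h_b|^2$ have density $m^m\xi^{m-1}e^{-m\xi}/\Gamma(m)$ on $\xi>0$. Integrating this density gives
\begin{align}
\EE[e^{-t\gamma_b}]&=(1+t/m)^{-m}, && t\geq0,\label{eq:mgf}\\
\Pr(\gamma_b\leq\tau)&\geq\frac{m^me^{-m}}{\Gamma(m+1)}\,\tau^m, && 0\leq\tau\leq1,\label{eq:fade}
\end{align}
where \eqref{eq:fade} uses $e^{-m\xi}\geq e^{-m}$ for $\xi\leq1$.

Fix a constellation $\Sc\subset\CC$ of $2^M$ points and unit average energy, a factorization $B=KN$, and a rate $0<R\leq M$. The rows of a codeword are divided into $K$ consecutive \emph{groups} of $N$ rows.

\begin{definition}
Let $\Mm_1,\dotsc,\Mm_K\in\CC^{N\times N}$ be unitary matrices, called rotations. A coded modulation scheme of length $L$ and rate $R$ is a list $\Xc$ of $J\geq2^{BLR}$ equiprobable codewords $\Xm(1),\dotsc,\Xm(J)$, in each of which the $k$-th group has the form $\Mm_k\Sm_k$ with $\Sm_k\in\Sc^{N\times L}$, for $k=1,\dotsc,K$.
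\end{definition}

Labeling the points of $\Sc$ by $M$ bits displays such a scheme as a binary code followed by a modulator and $K$ rotations. The schemes we construct have $J=\lceil2^{BLR}\rceil$, so allowing $J>2^{BLR}$ only makes the converse more general.

\begin{definition}
The rotations have full diversity if
\begin{equation}
\Delta\eqdef\min_{k,\,n}\ \min_{\substack{\sv,\sv'\in\Sc^N\\ \sv\neq\sv'}}
\bigl|\bigl(\Mm_k(\sv-\sv')\bigr)_n\bigr|>0.
\label{eq:Delta}
\end{equation}
\end{definition}

Such rotations exist for every $\Sc$ and $N$, and may be taken of the Vandermonde form used in \cite{giraud}. Indeed, let $\Mm=\Fm\diag(1,z,\dotsc,z^{N-1})$, where $\Fm$ is the unitary Fourier matrix and $|z|=1$. For each of the finitely many nonzero differences $\vv=\sv-\sv'$, every component $\sum_jF_{nj}v_jz^{j-1}$ of $\Mm\vv$ is a nonzero polynomial in $z$. Hence all but finitely many $z$ will do.

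The rate enters the proofs through the integers
\begin{equation}
\kappa\eqdef\left\lceil\frac{KR}{M}\right\rceil,\qquad
\delta\eqdef N(K-\kappa+1)=N\left(1+\left\lfloor\frac BN\left(1-\frac RM\right)\right\rfloor\right).
\label{eq:delta}
\end{equation}
Here $\delta$ is the modified Singleton bound, and $\kappa\in\{1,\dotsc,K\}$ is the least number of groups that can hold the message:
\begin{equation}
MN(\kappa-1)<BR\leq MN\kappa.
\label{eq:kappa}
\end{equation}
The left inequality will give the converse, and the right one achievability.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Error Probability}

Let $P_e(\Hm)$ be the word error probability of the best decoder for a given fading realization, and let $P_e(\snr,\Xc)\eqdef\EE[P_e(\Hm)]$. For fixed $\Hm$, the output density under the $i$-th codeword is
\[
p_i(\Ym)=\pi^{-BL}\exp\bigl(-\|\Ym-\sqrt{\snr}\,\Hm\Xm(i)\|^2\bigr),
\]
where $\|\cdot\|$ is the Frobenius norm. We need only the following textbook identity and the Bhattacharyya bound that it implies.

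\begin{lemma}
For every scheme and every $\Hm$,
\begin{align}
1-P_e(\Hm)&=\frac1J\int\max_ip_i(\Ym)\,d\Ym,\label{eq:ml}\\
P_e(\Hm)&\leq\frac1J\sum_{i<j}\exp\left(-\frac{\snr}{4}\|\Hm(\Xm(i)-\Xm(j))\|^2\right).\label{eq:pairs}
\end{align}
\end{lemma}
\begin{IEEEproof}
A decoder with decision regions $\Dc_i$ succeeds with probability $\frac1J\sum_i\int_{\Dc_i}p_i$. Choosing the largest likelihood maximizes this, which gives \eqref{eq:ml}. Therefore
\[
JP_e(\Hm)=\int\Bigl(\sum_ip_i-\max_ip_i\Bigr)\leq\sum_{i<j}\int\sqrt{p_ip_j},
\]
since each remaining $p_i$ is at most its geometric mean with the largest one. Completing the square in each integral gives \eqref{eq:pairs}.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal Reliability}

With $m$, $\Sc$, $K$, $N$ and $R$ fixed, the diversity reliability exponent and its optimal value are
\begin{equation}
d_\Xc\eqdef\lim_{\snr\to\infty}-\frac{\log P_e(\snr,\Xc)}{\log\snr},
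\qquad d^\star\eqdef\sup_\Xc d_\Xc.
\end{equation}
We allow the code, its length and its rotations to vary with $\snr$. The result is the same if they are held fixed, or if the limit is replaced by an upper or a lower limit. We begin with the converse.

\begin{proposition}
\label{prop:converse}
There is a constant $c>0$, depending only on $m$, $\Sc$, $K$, $N$ and $R$, such that every scheme of rate $R$, of any length and with any rotations, satisfies
\begin{equation}
P_e(\snr,\Xc)\geq c\,\snr^{-m\delta}\qquad\text{for all }\snr\geq1.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:converse}.
\end{IEEEproof}

\begin{proposition}
\label{prop:achievability}
For any full-diversity rotations and any $L\geq1$ with $2^{MNL}\geq K$, there is a scheme of length $L$ with $\lceil2^{BLR}\rceil$ codewords such that
\begin{equation}
P_e(\snr,\Xc)\leq2^{BLR}\left(1+\frac{\Delta^2\,\snr}{4m}\right)^{-m\delta}
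\qquad\text{for all }\snr>0.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:achievability}.
\end{IEEEproof}

Together, the two bounds give \cite[Theorem 1]{source}, without its assumption that $\frac BN(1-\frac RM)$ is not an integer.

\begin{theorem}
\label{th:main}
For all $m>0$ and $0<R\leq M$, coded modulation over $\Sc$ with $K$ rotations of dimension $N$, used on $B=KN$ Nakagami-$m$ fading blocks, has optimal exponent
\begin{equation}
d^\star=mN\left(1+\left\lfloor\frac BN\left(1-\frac RM\right)\right\rfloor\right).
\end{equation}
It is attained with any given full-diversity rotations.
\end{theorem}
\begin{IEEEproof}
By Proposition \ref{prop:converse}, no exponent exceeds $m\delta$. Full-diversity rotations exist, and for $\snr\geq1$ the error probability of the scheme of Proposition \ref{prop:achievability} lies between two positive multiples of $\snr^{-m\delta}$. Its exponent therefore exists and equals $m\delta$. Now use \eqref{eq:delta}.
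\end{IEEEproof}

As an example, take QPSK with $B=8$ and $\frac RM=\frac12$. For $N=1,2,4$ the exponents are $5m$, $6m$ and $8m$, and they are attained with $L=2,1,1$, respectively. In all three cases $\frac BN(1-\frac RM)$ is an integer.

The optimum is also attained by growing codes. Sending $T$ independently chosen codewords of Proposition \ref{prop:achievability} side by side preserves the rate and multiplies the error probability by at most $T$. The exponent thus remains $m\delta$ whenever $\log T=o(\log\snr)$. This includes the lengths $\lambda\log\snr$ of \cite{source}, for every $\lambda>0$. Reference \cite{source} also bounds the exponent of the i.i.d. random ensemble at finite $\lambda$. That bound is not part of the theorem, and we neither use nor rederive it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We have reduced the optimal diversity of rotated coded modulation to the two inequalities in \eqref{eq:kappa}. Since $\kappa-1$ groups cannot hold the message, a deep fade on the other $\delta$ blocks defeats a code of any length with probability bounded away from zero. Since $\kappa$ groups can hold it, a Reed--Solomon code separates every two messages on $\delta$ blocks. The best error probability is therefore of exact order $\snr^{-m\delta}$ at every rate.

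%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendices
\section{Proof of Proposition \ref{prop:converse}}
\label{app:converse}

The rotations are unitary, so every entry of a codeword has modulus at most $A\eqdef\sqrt N\max_{s\in\Sc}|s|$, and $A\geq1$. By the left inequality in \eqref{eq:kappa}, we can fix $\epsilon\in(0,1]$ such that
\[
\theta\eqdef(1+\epsilon)^{2\delta}\,2^{MN(\kappa-1)-BR}<1.
\]
Let $\Fc$ be the event that $\gamma_b\leq\epsilon^2/(A^2\,\snr)$ for $b=1,\dotsc,\delta$, and fix $\Hm$ in $\Fc$.

Whichever codeword is sent, each entry $y_{b,\ell}$ in the first $\delta$ rows of $\Ym$ has a mean of modulus at most $\epsilon$. By the triangle inequality, its density is at most
\[
\psi(y)\eqdef\frac1\pi\exp\bigl(-\max\{0,|y|-\epsilon\}^2\bigr).
\]
In polar coordinates,
\[
\int_\CC\psi(y)\,dy=\epsilon^2+2\int_0^\infty(t+\epsilon)e^{-t^2}dt
=\epsilon^2+1+\sqrt\pi\,\epsilon\leq(1+\epsilon)^2.
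\]
The remaining rows $\Ym'$ consist of $\kappa-1$ groups, on which a codeword takes at most $2^{MNL(\kappa-1)}$ values. The set $\Gc$ of possible densities of $\Ym'$ therefore has at most that many elements. Since the noise entries are independent,
\[
\max_ip_i(\Ym)\leq\Biggl(\prod_{b=1}^{\delta}\prod_{\ell=1}^L\psi(y_{b,\ell})\Biggr)\sum_{g\in\Gc}g(\Ym'),
\]
where the sum is read as $1$ if $\kappa=1$. Integrating and using \eqref{eq:ml}, we get
\[
1-P_e(\Hm)\leq2^{-BLR}\,(1+\epsilon)^{2\delta L}\,2^{MNL(\kappa-1)}=\theta^L\leq\theta.
\]
Hence, by \eqref{eq:fade} and the independence of the gains, for $\snr\geq1$,
\[
P_e(\snr,\Xc)\geq(1-\theta)\Pr(\Fc)
\geq(1-\theta)\left(\frac{m^me^{-m}\epsilon^{2m}}{\Gamma(m+1)A^{2m}}\right)^{\delta}\snr^{-m\delta}.
\]
None of $A$, $\epsilon$ and $\theta$ depends on the code, its length, the rotations or $\snr$. \hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
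\section{Proof of Proposition \ref{prop:achievability}}
\label{app:achievability}

We use the code of Reed and Solomon \cite{rs}. Let $q=2^{MNL}\geq K$. Choose distinct $a_1,\dotsc,a_K\in\FF_q$ and a bijection $\mu:\FF_q\to\Sc^{N\times L}$. To each polynomial $f$ over $\FF_q$ of degree less than $\kappa$, assign the codeword whose $k$-th group is $\Mm_k\,\mu(f(a_k))$. By the right inequality in \eqref{eq:kappa}, there are $q^\kappa\geq2^{BLR}$ such polynomials. Keep any $J=\lceil2^{BLR}\rceil$ of them.\footnote{This freedom can be used in either of two ways. If $BLR$ is an integer, as can be arranged for any rational $R$, keep an $\FF_2$-subspace and let $\mu$ apply the labeling of $\Sc$ to the coordinates in an $\FF_2$-basis. The binary code is then linear, of rate exactly $R/M$. If instead the energy constraint is imposed on the codebook rather than on $\Sc$, keep the $J$ words of least energy. All $q^\kappa$ words together have average energy one per entry, because $f(a_k)$ is uniform when $f$ is.}

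Two distinct such polynomials agree at no more than $\kappa-1$ points, so they differ at $K-\kappa+1$ or more of the $a_k$. For each such $k$, their images under $\mu$ differ in some column. By \eqref{eq:Delta}, after rotation all $N$ entries of that column differ by at least $\Delta$ in modulus. Thus, for $i\neq j$, at least $\delta$ rows of $\Xm(i)-\Xm(j)$ have norm $\Delta$ or more. Keeping only $\delta$ such rows and applying \eqref{eq:mgf} to their independent gains,
\[
\EE\left[\exp\left(-\frac{\snr}{4}\|\Hm(\Xm(i)-\Xm(j))\|^2\right)\right]
\leq\left(1+\frac{\Delta^2\,\snr}{4m}\right)^{-m\delta}.
\]
The proposition follows by averaging \eqref{eq:pairs} over $\Hm$, since $\frac1J\binom J2\leq2^{BLR}$. \hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
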